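\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Dependent percolation on nonamenable graphs:\\
Exponential decay, isoperimetry, and continuity without correlation inequalities}
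\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega$ be an invariant, uniformly insertion-tolerant bond percolation on a unimodular nonamenable transitive graph, let $K$ be the cluster of the origin, and let $\theta=\P(|K|=\infty)$. We prove that if $\omega$ satisfies a weak logarithmic Sobolev inequality then
\[
\P(n\le |K|<\infty)\le Cn^{-c}\exp\bigl(-c\,\theta^{C}n\bigr)
\]
for every $n\ge1$. No positive association, Markov property, or finite-range approximation is assumed, and the theorem applies to invariant random-cluster states with $q<1$ and to determinantal percolation. We also prove the following:
\begin{enumerate}
\item The bound $Cn^{-c}$ holds without any hypothesis on correlations. Hence $\theta$ is a continuous function of the law of $\omega$ when the tolerance is fixed.
\item Under the hypotheses of the first theorem and deletion tolerance, every infinite cluster has anchored Cheeger constant at least $c\,\theta^C$.
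\end{enumerate}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, simple graph of degree $d$, and let $\Gamma\subseteq\Aut(G)$ be a closed, transitive, unimodular group of automorphisms. The basic example is a finitely generated group acting on one of its Cayley graphs. An \textbf{invariant percolation} is a random set $\omega\subseteq E$ whose law is $\Gamma$-invariant. The edges of $\omega$ are called \textbf{open} and the components of $(V,\omega)$ are called \textbf{clusters}. We fix a vertex $o$, write $K=K(\omega)$ for its cluster, and put $\theta=\theta(\omega)=\P(|K|=\infty)$. Writing $B_r(S)$ for the set of vertices within distance $r$ of $S$, we assume throughout that $G$ is \textbf{nonamenable}, so that there is $h>0$ with
\begin{equation}\label{eq:expansion}
|B_1(S)|\ge(1+h)|S|\qquad\text{for every finite }S\subseteq V.
\end{equation}

When edges are open independently with probability $p$, the supercritical phase is now well understood. Hermon and Hutchcroft \cite{HH} proved that finite clusters have an exponential tail for every $p>p_c$ on every nonamenable transitive graph, and deduced anchored expansion of the infinite clusters and analyticity of $\theta$. Diskin, Easo, Radhakrishnan, Sudakov, and Tassion \cite{DERST} have since established the analogous tail bound on all transitive graphs; see \cite{DLRSV} for the isoperimetric consequences. In the nonamenable case, sharp estimates near $p_c$ were obtained in \cite{Hslight} under an $\ell^2$ condition, a proof of which was recently announced in \cite{OpenAI}.

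Much less is known for dependent percolation. The proofs of \cite{HH,Htrans,DERST} all use that the configuration outside an explored cluster has its original law. Substitutes for this property have been found for particular models on $\Z^d$, such as the Ising model \cite{Bodineau} and the Gaussian free field \cite{DGRS}, using positive association together with much further structure. Hermon and Hutchcroft \cite[Section 5.4]{HH} raised the problem of extending their theory to dependent models, mentioning the random-cluster model and invariant percolations subjected to independent noise.

In this paper we show that on nonamenable graphs, concentration of measure can replace all of this structure. We say that $\omega$ is \textbf{$\eps$-insertion-tolerant} if
\[
\P\bigl(e\in\omega\mid\omega\setminus\{e\}\bigr)\ge\eps\qquad\text{almost surely for every }e\in E,
\]
and \textbf{$\eps$-deletion-tolerant} if $E\setminus\omega$ is $\eps$-insertion-tolerant. We always take $\eps>0$. Write $\nabla_ef(\omega)=f(\omega\cup\{e\})-f(\omega\setminus\{e\})$ and $\Ent(g)=\E[g\log g]-\E[g]\log\E[g]$. We say that $\omega$ satisfies the \textbf{modified log-Sobolev inequality} $\mathrm{LS}(L)$ if
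\begin{equation}\label{eq:LS}
\Ent\bigl(\ee^{f}\bigr)\le L\,\E\Bigl[\ee^{f}\sum_{e\in E}(\nabla_ef)^2\Bigr]
\end{equation}
for every $f$ that depends on finitely many edges and has $|\nabla_ef|\le1$ for all $e$. Inequalities of this restricted form go back to Bobkov and Ledoux \cite{BL}. The condition is preserved by weak limits, and follows from the usual log-Sobolev inequality for the Glauber dynamics. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\omega$ be an $\eps$-insertion-tolerant invariant percolation on $G$ satisfying $\mathrm{LS}(L)$. There exist positive constants $c$ and $C$, depending only on $d,h,\eps$, and $L$, such that
\[
\P(n\le|K|<\infty)\le Cn^{-c}\exp\bigl(-c\,\theta^Cn\bigr)\qquad\text{for every }n\ge1.
\]
\end{thm}

Thus finite clusters have an exponential tail as soon as there is an infinite cluster. The theorem concerns a single measure, which need not belong to a monotone family or have a critical point. The rate is effective, whereas the argument of \cite{HH} gives no explicit rate.

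The polynomial factor comes from our second theorem, in which nothing is assumed about correlations, not even ergodicity.

\begin{thm}\label{thm:power}
Let $\omega$ be an $\eps$-insertion-tolerant invariant percolation on $G$. Then
\[
\P(n\le|K|<\infty)\le3(1+h)\,n^{-\alpha}\quad\text{for every }n\ge1,\qquad\text{where}\quad\alpha=\frac{\log(1+h)}{\log(d^{14}\eps^{-3})}.
\]
\end{thm}

Bounds of this form were proven by Hutchcroft \cite{Hlocal,Hising} for Bernoulli percolation and for models associated to the Ising model. Those proofs use the two-ghost inequality, which requires conditional independence, together with a two-point or spectral gap estimate.

We note two limitations. Unlike \cite{HH}, we do not treat nonunimodular graphs. Moreover, our exponents are far from optimal, and for Bernoulli percolation near $p_c$ they are weaker than those given by \cite{Hslight,OpenAI}.

\subsection{Examples}

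The random-cluster measure with parameters $p\in(0,1)$ and $q>0$ on a finite graph gives each edge set $A$ a probability proportional to $(p/(1-p))^{|A|}q^{k(A)}$, where $k(A)$ is the number of clusters. By a \textbf{random-cluster state} on $G$ we mean a weak limit of such measures along finite graphs containing larger and larger balls of $G$. This allows arbitrary boundary conditions. If $G$ is a Cayley graph of a residually finite group $\Gamma$, then every subsequential limit with periodic boundary conditions is an invariant state. When $q<1$ the FKG inequality fails, and few non-perturbative tools are available; see \cite{Grimmett}.

\begin{corollary}\label{cor:examples}
Each of the following invariant percolations is $\eps$-insertion-tolerant and $\eps$-deletion-tolerant for some $\eps>0$, and satisfies $\mathrm{LS}(L)$ for some $L<\infty$. In particular, each either has no infinite cluster or has finite clusters with an exponential tail.
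\begin{enumerate}
\item An invariant random-cluster state with $0<p<1$ and $0<q\le1$.
\item The determinantal percolation associated to a $\Gamma$-invariant self-adjoint kernel on $\ell^2(E)$ whose spectrum is contained in $(0,1)$.
\item Percolation in a Gaussian environment. Here $\varphi$ is an invariant Gaussian field on $V$ whose covariance is a bounded operator on $\ell^2(V)$. Given $\varphi$, the edges $\{x,y\}$ are open independently with probabilities $p(\varphi_x,\varphi_y)$, where $p$ is symmetric, Lipschitz, and bounded away from $0$ and $1$.
\item The symmetric difference of an invariant percolation satisfying a modified log-Sobolev inequality and an independent Bernoulli percolation with parameter in $(0,1)$.
\end{enumerate}
\end{corollary}

Together with Corollary \ref{cor:anchored} below, the fourth item answers both parts of \cite[Question 5.5]{HH} positively for processes that satisfy \eqref{eq:LS} on unimodular graphs.

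\subsection{Continuity and analyticity}

Benjamini, Lyons, Peres, and Schramm \cite{BLPS} proved that critical Bernoulli percolation on $G$ has no infinite cluster. Theorem \ref{thm:power} shows that this is an instance of a general principle: for uniformly insertion-tolerant models, $\theta$ can jump only where the law of the model does. The graph may be varied at the same time.

\begin{corollary}\label{cor:continuity}
Let $(G_k,\omega_k)_{k\ge1}$ and $(G,\omega)$ satisfy the hypotheses of Theorem \ref{thm:power} with the same $d$, $h$, and $\eps$. If $(G_k,o,\omega_k)$ converges in distribution to $(G,o,\omega)$ in the local topology, then $\theta(\omega_k)\to\theta(\omega)$.
\end{corollary}

We also obtain a description of the phase transition for Bernoulli percolation on $\omega$. Let $\omega_p$ be obtained by retaining each edge of $\omega$ independently with probability $p$.

\begin{corollary}\label{cor:analytic}
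Let $\omega$ be an $\eps$-insertion-tolerant invariant percolation on $G$. Then $p\mapsto\theta(\omega_p)$ is H\"older continuous on $[0,1]$. If $\omega$ also satisfies $\mathrm{LS}(L)$, then this function is analytic on $\{p\in(0,1):\theta(\omega_p)>0\}$.
\end{corollary}

\subsection{Isoperimetry and random walk}

Following \cite{BLS}, the \textbf{anchored Cheeger constant} of an infinite connected graph is the limit as $n\to\infty$ of the infimum of $|\partial_EW|/\sum_{w\in W}\deg(w)$ over finite connected sets $W$ that contain a fixed vertex and have $|W|\ge n$. Here $\partial_EW$ is the set of edges with exactly one endpoint in $W$.

\begin{corollary}\label{cor:anchored}
Let $\omega$ be as in Theorem \ref{thm:main}, and suppose that it is also $\eps$-deletion-tolerant. Then almost surely every infinite cluster has anchored Cheeger constant at least $c\,\theta^C$, where $c$ and $C$ are positive and depend only on $d,h,\eps$, and $L$.
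\end{corollary}

By the results of Vir\'ag \cite{Virag}, it follows that simple random walk on each infinite cluster has positive lower speed in the intrinsic metric, and return probabilities of order at most $\exp(-c'n^{1/3})$.

\paragraph{About the proof and organization.}
Theorems \ref{thm:main} and \ref{thm:power} are proven in Section \ref{sec:main}. We never condition on the cluster of the origin. Instead we take a union bound over all of its possible shapes. There are exponentially many shapes $W$ of size $n$, but $B_r(W)$ has at least $(1+h)^rn$ vertices. Hence any exponential estimate for the infinite clusters to avoid a \emph{fixed} set, however poor its rate, shows that they come within distance $r$ of \emph{every} shape in many places. Insertion tolerance then joins $K$ to one of them.

The estimate for a fixed set comes from applying \eqref{eq:LS} to the electrical capacity of the set in the open subgraph. Unlike the number of disjoint paths to infinity, this function has a squared gradient bounded by a multiple of itself. To bound its mean we show that the infinite clusters survive the deletion of any sparse invariant edge set. This step uses Theorem \ref{thm:power}, which is a quantitative variant of the Burton--Keane argument \cite{BK}: nonamenability forces three large finite clusters to come close together, and joining them creates more branch points than mass transport allows.

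The corollaries are proven in Section \ref{sec:cor}, and Section \ref{sec:closing} contains remarks and open problems.

\section{Proof of the main theorems}\label{sec:main}

We write $b_r=|B_r(o)|$. Since $d\ge3$, we have $b_r\le d^{2r}$ for $r\ge1$. Given $\xi\subseteq E$, a set $W\subseteq V$ is \textbf{$\xi$-connected} if any two of its vertices are joined by a path of $\xi$ inside $W$, and $I(\xi)$ denotes the union of the infinite clusters of $\xi$. For an invariant random edge set $D$, we write $\|D\|$ for the expected number of edges of $D$ incident to $o$.

We use the \textbf{mass-transport principle} \cite[Chapter 8]{LP}: if $m:V^2\to[0,\infty]$ is a random function whose law is invariant under the diagonal action of $\Gamma$, then $\E\sum_xm(o,x)=\E\sum_xm(x,o)$. We also use the standard fact that a graph of maximum degree $\Delta$ has at most $(\ee\Delta)^n$ connected sets of size $n$ containing a given vertex.

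Throughout this section $\omega$ is an $\eps$-insertion-tolerant invariant percolation, so that
\begin{equation}\label{eq:insert}
\P(A\subseteq\omega\mid\omega\setminus A)\ge\eps^{|A|}\qquad\text{for every finite }A\subseteq E.
\end{equation}
When $\theta>0$, we call a positive quantity \textbf{polynomial} if it lies between $c\theta^C$ and $C\theta^{-C}$ for positive constants depending only on $d,h,\eps$, and on $L$ where \eqref{eq:LS} is assumed. If $(1+h)^r$ is polynomial then so are $b_r$ and $\eps^r$.

Since there is no parameter to decrease, we begin by constructing a weaker configuration from which $\omega$ is obtained by sprinkling. Let $r\ge1$ and $0<\delta\le1$. Let $\mathscr A_r$ be the collection of non-empty edge sets that are contained in a simple path of length at most $r$. Each edge belongs to at most $r^2d^r2^r\le d^{3r}$ members of $\mathscr A_r$. Mark each member of $\mathscr A_r$ with probability $\delta d^{-4r}$, independently of each other and of everything else, and let $M_{r,\delta}$ be the union of the marked sets. Then $\|M_{r,\delta}\|\le\delta$. Put
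\[
\sigma(r,\delta)=\delta(\eps/d^4)^r .
\]

\begin{lemma}\label{lem:sprinkle}
Let $\omega^-=\omega\setminus M_{r,\delta}$. For every simple path $\gamma$ of length at most $r$, viewed as a set of edges,
\[
\P\bigl(\gamma\subseteq\omega\mid\omega^-,\ \omega\setminus\gamma\bigr)\ge\sigma(r,\delta)\qquad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
It suffices to work on the event $\{\gamma\setminus\omega^-=A\}$ for a fixed non-empty $A\subseteq\gamma$. Let $\mathcal G$ be generated by $\omega\setminus A$ and the marks of all sets other than $A$, and let $\mathscr E=\{\omega^-\cap A=\emptyset\}$. Since $\mathscr E$ holds whenever $A$ is marked, \eqref{eq:insert} gives
\[
\P\bigl(\mathscr E\cap\{A\subseteq\omega\}\mid\mathcal G\bigr)\ge\delta d^{-4r}\eps^{r}\ge\sigma(r,\delta)\,\P(\mathscr E\mid\mathcal G).
\]
The set $\omega^-\setminus A$ is $\mathcal G$-measurable. Hence every event determined by $(\omega^-,\omega\setminus\gamma)$ and contained in $\{\gamma\setminus\omega^-=A\}$ is the intersection of $\mathscr E$ with an event of $\mathcal G$. Integrating over that event proves the lemma.
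\end{proof}

We now state three propositions and deduce Theorem \ref{thm:main} from them. In the first, the set $D$ may depend on $\omega$ in an arbitrary way.

\begin{prop}\label{prop:stable}
Suppose that $\theta>0$. There is a polynomial $\delta_*\in(0,1]$ such that $\theta(\omega\setminus D)\ge\theta/4$ for every random edge set $D$ such that $(\omega,D)$ is invariant and $\|D\|\le\delta_*$.
\end{prop}

The second is the only place where the log-Sobolev inequality is used.

\begin{prop}\label{prop:tail}
Suppose that $\theta>0$ and that $\omega$ satisfies $\mathrm{LS}(L)$. There is a polynomial $a\in(0,1]$ such that for every $r\ge1$ and every finite $S\subseteq V$, the random variable
\[
X_S=\E\bigl[\,|S\cap I(\omega\setminus M_{r,\delta_*/2})|\ \big|\ \omega\bigr]
\]
satisfies $\P(X_S\le a|S|)\le\ee^{-a|S|}$.
\end{prop}

It is important that $a$ does not depend on $r$. The third proposition adapts the sprinkled cluster repulsion inequality of \cite{Htrans}.

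\begin{prop}\label{prop:repulsion}
Let $r\ge1$ and $0<\delta\le1$, and let $I=I(\omega\setminus M_{r,\delta})$. Then for every $t>0$,
\[
\P\bigl(|K|<\infty\text{ and }|K\cap B_r(I)|\ge t\bigr)\le b_{2r}\exp\bigl(-\sigma(r,\delta)\,t/b_{2r}\bigr).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:power} we may assume that $\theta>0$. Let $r$ be minimal such that $a(1+h)^r\ge2+\log d$, and let $I=I(\omega\setminus M_{r,\delta_*/2})$. Then $b_r$, $b_{2r}$, and $\sigma=\sigma(r,\delta_*/2)$ are polynomial.

Let $\mathscr G_n$ be the event that $X_{B_r(W)}>a|B_r(W)|$ for every set $W\ni o$ of $n$ vertices that is connected in $G$. This event is determined by $\omega$. By \eqref{eq:expansion} and Proposition \ref{prop:tail},
\[
\P(\mathscr G_n^c)\le(\ee d)^n\exp\bigl(-a(1+h)^rn\bigr)\le\ee^{-n}.
\]
Condition on $\omega$, and suppose that $\mathscr G_n$ holds and $|K|=n$. The random variable $|B_r(K)\cap I|$ is at most $|B_r(K)|$ and has conditional mean at least $a|B_r(K)|$. With conditional probability at least $a/2$ it is therefore at least $\frac a2|B_r(K)|\ge n$, in which case $|K\cap B_r(I)|\ge n/b_r$. Proposition \ref{prop:repulsion} now yields
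\[
\P(|K|=n)\le\ee^{-n}+\frac{2b_{2r}}a\exp\Bigl(-\frac{\sigma n}{b_rb_{2r}}\Bigr).
\]
Summing, we obtain polynomial quantities $Q\ge\ee$ and $\rho$ with $\P(n\le|K|<\infty)\le Q\ee^{-\rho n}$ for every $n\ge1$. Since probabilities are at most $1$, we may raise this bound to the power $1/\log Q$ to get
\begin{equation}\label{eq:exp}
\P(n\le|K|<\infty)\le\exp\bigl(1-\rho n/\log Q\bigr).
\end{equation}
The geometric mean of \eqref{eq:exp} and the bound of Theorem \ref{thm:power} has the required form.
\end{proof}

We prove Theorem \ref{thm:power} and the three propositions in the next four subsections.

\subsection{Bounding the density of large finite clusters}

The following lemma turns the expansion of $G$ into a statement about invariant families of finite sets.

\begin{lemma}\label{lem:overlap}
Consider an invariant random family of disjoint finite subsets of $V$ whose union contains $o$ with probability $\pi$. If $r$ and $j$ are positive integers with $(1+h)^r\pi\ge j$, then with probability at least $1/b_r$ the ball $B_r(o)$ meets at least $j$ sets of the family.
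\end{lemma}

\begin{proof}
Let each vertex of each set $W$ of the family send mass $1/|W|$ to every vertex of $B_r(W)$. By \eqref{eq:expansion}, the expected mass sent by $o$ is at least $(1+h)^r\pi$. The mass received by $o$ is the number $N$ of sets meeting $B_r(o)$. Since $N\le b_r$, we get $j\le\E N\le j-1+b_r\P(N\ge j)$.
\end{proof}

Given $\xi\subseteq E$, say that $x$ is an \textbf{$(r,n)$-fork} if there are a $\xi$-connected set $T\subseteq B_r(x)$ and disjoint, finite, $\xi$-connected sets $K_1,K_2,K_3$ such that for each $i$:
\begin{itemize}
\item $K_i$ meets $T$ and has at least $n$ vertices;
\item every edge of $\xi$ with exactly one endpoint in $K_i$ has both endpoints in $T$.
\end{itemize}
We call $(T,K_1,K_2,K_3)$ a \textbf{witness} at $x$. The second condition implies that
\begin{equation}\label{eq:sides}
\text{a $\xi$-connected set disjoint from $T$ is either contained in $K_i$ or disjoint from $K_i$.}
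\end{equation}

\begin{lemma}\label{lem:fork}
For every invariant percolation $\xi$, we have $\P(o\text{ is an $(r,n)$-fork})\le4b_{2r}/n$.
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels in $[0,1]$. Let $x$ send unit mass to $g$ if the label of $g$ is at most $1/n$ and there is a witness at $x$ such that $g$ has the smallest label in $K_3$, while $K_1$ and $K_2$ each contain a smaller label.

Condition on $\xi$, suppose that $o$ is a fork, and fix a witness. With probability at least $(1-1/\ee)^3\ge1/4$, each $K_i$ contains a label of at most $1/n$. In that case, after reordering the $K_i$, we see that $o$ sends mass. It therefore suffices to prove that any two vertices sending mass to the same $g$ are within distance $2r$ of each other, since the expected mass received by $o$ is then at most $b_{2r}/n$.

Suppose not. Then there are two witnesses $(T,K_1,K_2,K_3)$ and $(T',K_1',K_2',K_3')$ as above, for the same $g$, with $T\cap T'=\emptyset$. By \eqref{eq:sides}, $T'$ is contained in or disjoint from $K_3$. Suppose that $T'\subseteq K_3$. By \eqref{eq:sides}, the set $T$ meets at most one of $K_1'$ and $K_2'$, so we may assume that it is disjoint from $K_1'$. Since $K_1'$ meets $T'\subseteq K_3$, another application of \eqref{eq:sides} gives $K_1'\subseteq K_3$. This is impossible, since $K_1'$ contains a label smaller than that of $g$. Thus $T'\cap K_3=\emptyset$, and by symmetry $T\cap K_3'=\emptyset$. But $K_3$ avoids $T'$ and contains $g\in K_3'$, so that $K_3\subseteq K_3'$ by \eqref{eq:sides}. Since $K_3$ meets $T$, this is a contradiction.
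\end{proof}

Theorem \ref{thm:power} is the case $M=\emptyset$ of the next proposition.

\begin{prop}\label{prop:power}
Let $M$ be an invariant random edge set independent of $\omega$. Then for every $n\ge1$,
\[
\P\bigl(n\le|K(\omega\setminus M)|<\infty\bigr)\le3(1+h)\bigl(\|M\|+n^{-1}\bigr)^{\alpha}.
\]
\end{prop}

\begin{proof}
Let $\pi$ be the left hand side, which we may assume is positive, and let $r\ge1$ be minimal with $(1+h)^r\pi\ge3$. We claim that
\begin{equation}\label{eq:powerclaim}
\|M\|+n^{-1}\ge(\eps^3d^{-14})^r.
\end{equation}
This suffices, since $\pi\le3(1+h)(1+h)^{-r}$ and $(1+h)^{-r}=(\eps^3d^{-14})^{\alpha r}$.

The claim is clear if $\|M\|\ge1/(2b_r^2)$. Otherwise, the probability that an edge of $M$ touches $B_r(o)$ is at most $1/(2b_r)$. Apply Lemma \ref{lem:overlap} to the finite clusters of $\omega\setminus M$ of size at least $n$. By a union bound there are $v_1,v_2,v_3\in B_r(o)$ such that, with probability at least $1/(2b_r^4)$, these vertices lie in three distinct such clusters and no edge of $M$ touches $B_r(o)$.

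Let $A$ be the set of edges of three fixed geodesics from $o$ to $v_1,v_2,v_3$. On the event just described, $o$ is an $(r,n)$-fork of $(\omega\cup A)\setminus M$: take $T$ to be the vertex set of the geodesics and $K_1,K_2,K_3$ to be the three clusters. The event that $o$ is a fork of $(\omega\cup A)\setminus M$ is determined by $\omega\setminus A$ and $M$. Hence \eqref{eq:insert} and Lemma \ref{lem:fork} give
\[
\frac{\eps^{3r}}{2b_r^4}\le\P\bigl(o\text{ is an $(r,n)$-fork of }\omega\setminus M\bigr)\le\frac{4b_{2r}}n .
\]
Since $8b_r^4b_{2r}\le d^{14r}$, this proves \eqref{eq:powerclaim}.
\end{proof}

\subsection{Bounding the effect of a sparse deletion}

In this section we prove Proposition \ref{prop:stable}. We cut the infinite clusters of a weakened configuration into large pieces, and use that unions of pieces are few enough for a union bound. This way of using sprinkling is familiar from percolation on finite expanders \cite{ABS}.

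\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $r$ be minimal with $(1+h)^r\theta\ge8$, and put $R=2r$ and $\beta=b_r^{-2}$.

\medskip
\noindent\emph{Step 1: Weakening the configuration.}
Let $n\ge1$, let $M=M_{R,n^{-2}}$, and let $\omega^-=\omega\setminus M$. If $K(\omega)$ is infinite, we can use $\omega$ alone to choose an $\omega$-connected set of $n$ vertices containing $o$. The conditional probability that $M$ touches this set is at most $1/n$. Thus $\P(|K(\omega^-)|\ge n)\ge\theta-1/n$, and Proposition \ref{prop:power} gives
\[
\theta(\omega^-)\ge\theta-n^{-1}-3(1+h)(2/n)^\alpha .
\]
Fix a polynomial $n$ for which the right hand side is at least $\theta/2$. Put $I=I(\omega^-)$ and $\sigma=\sigma(R,n^{-2})$, and note that $\sigma$ is polynomial.

Call a set of vertices \textbf{$R$-connected} if it is connected when vertices within distance $R$ in $G$ are declared adjacent. For finite $U\subseteq I$, let $\partial U$ be the set of $x\in U$ within distance $R$ of $I\setminus U$. Let $\partial_\omega U\subseteq\partial U$ be the set of $x\in U$ joined to $I\setminus U$ by a path of $\omega$ of length at most $R$.

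\medskip
\noindent\emph{Step 2: A union bound over unions of pieces.}
Let $k\ge1$. Using a fixed enumeration, choose a maximal family of disjoint $\omega^-$-connected subsets of $I$ of size $k$. Each $\omega^-$-component of the remainder of $I$ has fewer than $k$ vertices and is joined by an edge of $\omega^-$ to a chosen set; add it to one such set. This partitions $I$ into $\omega^-$-connected \textbf{pieces} of size between $k$ and $dk^2$. The partition is a function of $\omega^-$, and need not be invariant.

Put $\kappa=\sigma\beta/(16b_{2R})$. Let $\mathscr B$ be the event that there is a finite, $R$-connected union of pieces $U'\ni o$ such that
\begin{equation}\label{eq:bad}
|\partial U'|\ge\frac\beta8|U'|\qquad\text{and}\qquad|\partial_\omega U'|\le\kappa|U'|.
\end{equation}
Condition on $\omega^-$, and fix a union $U'$ of $j$ pieces satisfying the first inequality. We can choose at least $|\partial U'|/b_{2R}$ vertices of $\partial U'$ at mutual distances greater than $2R$, together with a geodesic from each of them to $I\setminus U'$. These geodesics are disjoint. By Lemma \ref{lem:sprinkle}, the number of them that are contained in $\omega$ dominates a binomial random variable of mean at least $2\kappa|U'|$. By the Chernoff bound, the second inequality of \eqref{eq:bad} has conditional probability at most $\ee^{-\kappa|U'|/4}\le\ee^{-\kappa kj/4}$. Each piece is within distance $R$ of at most $dk^2b_R$ others, so that
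\[
\P(\mathscr B)\le\sum_{j\ge1}\bigl(\ee\,dk^2b_R\,\ee^{-\kappa k/4}\bigr)^j .
\]
Fix a polynomial $k$ for which this sum is strictly less than $\beta/4$, and define the polynomial quantities
\[
\eta=\frac{\kappa}{2dk^2b_R}\qquad\text{and}\qquad\delta_*=\frac{\beta\eta}{4b_R}.
\]

\medskip
\noindent\emph{Step 3: Conclusion.}
Let $D$ be as in the statement, take $M$ independent of $(\omega,D)$, and suppose for contradiction that $\theta(\omega\setminus D)<\theta/4$. Define a \textbf{cell} to be an $R$-connected component of $W\cap I$, where $W$ is a finite cluster of $\omega\setminus D$. The cells form an invariant family of disjoint finite sets, and $o$ belongs to a cell with probability at least $\theta/4$. By Lemma \ref{lem:overlap}, with probability at least $1/b_r$ two cells meet $B_r(o)$, in which case $B_r(o)$ contains a vertex of $\partial U$ for some cell $U$. Writing $U$ for the cell of $o$, and taking all quantities involving $U$ to be zero if there is none, we deduce from mass transport that
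\[
\E\frac{|\partial U|}{|U|}=\P(o\in\partial U)\ge\beta .
\]
If $x\in U$ is joined to $y\in I$ by a path of $\omega\setminus D$ of length at most $R$, then $y\in U$. Hence every vertex of $\partial_\omega U$ is within distance $R$ of an endpoint of an edge of $D$, and
\[
\E\frac{|\partial_\omega U|}{|U|}=\P(o\in\partial_\omega U)\le b_R\|D\|\le\frac{\beta\eta}4 .
\]
The first display shows that $|\partial U|/|U|\ge\beta/2$ with probability at least $\beta/2$. Applying Markov's inequality to the second, we find that with probability at least $\beta/4$ the cell $U$ exists and satisfies
\begin{equation}\label{eq:cell}
|\partial U|\ge\frac\beta2|U|\qquad\text{and}\qquad|\partial_\omega U|\le\eta|U|.
\end{equation}

Suppose that \eqref{eq:cell} holds, and let $U'$ be the union of the pieces that meet $U$. This set is $R$-connected and contains $o$. A piece that meets both $U$ and $I\setminus U$ contains a vertex of $\partial_\omega U$, so that
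\[
|U'\setminus U|\le dk^2\eta|U|=\frac{\kappa}{2b_R}|U|.
\]
In particular $|U'|\le2|U|$. Using that $\kappa\le\beta/16$, we obtain
\[
|\partial U'|\ge|\partial U|-b_R|U'\setminus U|\ge\frac\beta4|U|\ge\frac\beta8|U'|
\qquad\text{and}\qquad
|\partial_\omega U'|\le|\partial_\omega U|+|U'\setminus U|\le\kappa|U'|.
\]
Thus $\mathscr B$ holds. This shows that $\P(\mathscr B)\ge\beta/4$, contradicting Step 2.
\end{proof}

\subsection{Bounding the lower tail of the capacity}

In this section we prove Proposition \ref{prop:tail}. We first recall the trimming procedure of Benjamini, Lyons, and Schramm \cite[Section 3]{BLS}, including the proof since we need a slightly different conclusion.

\begin{lemma}\label{lem:trim}
Let $\xi$ be an invariant percolation and let $\iota>0$. Using independent randomness, one can construct equivariantly sets $Z\subseteq V$ and $D\subseteq\xi$ such that $\|D\|\le2\iota$, $I(\xi\setminus D)\subseteq Z$, and almost surely every finite $W\subseteq Z$ is joined to $Z\setminus W$ by at least $\iota|W|$ edges of $\xi$.
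\end{lemma}

\begin{proof}
Put $Z_0=V$. At stage $t\ge0$, take an independent Bernoulli-$\frac12$ site percolation on $G$. Consider those of its finite clusters $W$ that are contained in $Z_t$ and are joined to $Z_t\setminus W$ by fewer than $\iota|W|$ edges of $\xi$. Remove all these clusters from $Z_t$ to form $Z_{t+1}$, and add the joining edges to $D$. Let $Z=\bigcap_tZ_t$.

Every edge of $\xi$ leaving a removed set belongs to $D$, so that $I(\xi\setminus D)\subseteq Z$. For each edge of $D$, let each of its endpoints spread unit mass uniformly over the set $W$ on whose removal the edge was added. No vertex receives more than $2\iota$, and hence $\|D\|\le2\iota$.

If a finite $W\subseteq Z$ violated the last assertion, then so would one of its components in $G$, so we may take $W$ to be connected in $G$. It would be joined to $Z_t\setminus W$ by fewer than $\iota|W|$ edges of $\xi$ for all large $t$. Almost surely $W$ is a cluster of the site percolation at infinitely many stages, so it would have been removed.
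\end{proof}

For finite sets $S\subseteq\Lambda\subseteq V$ and $\xi\subseteq E$, define the \textbf{capacity}
\[
\Capa_\Lambda(\xi)=\min\Bigl\{\sum_{e\in\xi}du(e)^2\ :\ u:V\to\R,\ u=1\text{ on }S,\ u=0\text{ off }\Lambda\Bigr\},
\]
where $du(e)$ is the increment of $u$ along $e$ with respect to some fixed orientation. By truncation, the minimum is attained by a function with values in $[0,1]$.

\begin{lemma}\label{lem:selfbound}
We have $0\le\nabla_e\Capa_\Lambda\le1$ for every $e\in E$, and
\[
\sum_{e\in\xi}\bigl(\nabla_e\Capa_\Lambda(\xi)\bigr)^2\le4\Capa_\Lambda(\xi)\qquad\text{for every }\xi\subseteq E.
\]
\end{lemma}

\begin{proof}
The first claim is immediate. Let $e\in\xi$, and let $u$ and $v$ be $[0,1]$-valued minimizers for $\xi$ and $\xi\setminus\{e\}$ respectively. Since $v-u$ is supported on $\Lambda\setminus S$, the minimality of $u$ gives $\sum_{\xi}du\,dv=\sum_\xi du^2=\Capa_\Lambda(\xi)$. Summing $dv^2\ge2\,du\,dv-du^2$ over $\xi\setminus\{e\}$, we obtain
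\[
\Capa_\Lambda(\xi\setminus\{e\})\ge\Capa_\Lambda(\xi)-2|du(e)|.
\]
Thus $\nabla_e\Capa_\Lambda(\xi)\le2|du(e)|$. Square this and sum over $e\in\xi$, using the same $u$ for every $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Put $M=M_{r,\delta_*/2}$ and $\xi=\omega\setminus M$. For finite $\Lambda\supseteq S$, let
\[
F=F_\Lambda(\omega)=\E[\Capa_\Lambda(\xi)\mid\omega].
\]
We first bound the mean of $F$. Apply Lemma \ref{lem:trim} to $\xi$ with $\iota=\delta_*/4$. Then $\|M\cup D\|\le\delta_*$, so that $\P(o\in Z)\ge\theta/4$ by Proposition \ref{prop:stable}. Let $u$ be finitely supported. Applying the expansion of $Z$ to the level sets of $u^2$, and then the Cauchy--Schwarz inequality, gives
\[
\iota\sum_{x\in Z}u(x)^2\le\sum_{\substack{\{x,y\}\in\xi\\x,y\in Z}}\bigl|u(x)^2-u(y)^2\bigr|\le\Bigl(\sum_{e\in\xi}du(e)^2\Bigr)^{1/2}\Bigl(2d\sum_{x\in Z}u(x)^2\Bigr)^{1/2}.
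\]
It follows that $\Capa_\Lambda(\xi)\ge\iota^2|S\cap Z|/(2d)$, and hence
\begin{equation}\label{eq:mean}
\E F\ge a_0|S|,\qquad\text{where }a_0=\frac{\iota^2\theta}{8d}.
\end{equation}

We now run the Herbst argument in the form used for self-bounding functions \cite[Chapter 6]{BLM}. The function $F$ depends on finitely many edges. By Lemma \ref{lem:selfbound} and Jensen's inequality,
\[
0\le\nabla_eF\le1\qquad\text{and}\qquad\sum_{e\in\omega}(\nabla_eF)^2\le4F.
\]
Let $0<\lambda\le1$. Conditioning on $\omega\setminus\{e\}$, which determines $\nabla_eF$, and using insertion tolerance gives
\[
\E\bigl[\ee^{-\lambda F}(\nabla_eF)^2\bigr]\le\frac3\eps\,\E\bigl[\ee^{-\lambda F}(\nabla_eF)^2\one(e\in\omega)\bigr].
\]
Thus \eqref{eq:LS} yields $\Ent(\ee^{-\lambda F})\le L'\lambda^2\,\E[F\ee^{-\lambda F}]$, where $L'=12L/\eps$. In terms of $\psi(\lambda)=\log\E\ee^{-\lambda F}$, this says that $\lambda\psi'-\psi\le-L'\lambda^2\psi'$. Equivalently, $(\lambda^{-1}+L')\psi(\lambda)$ is non-increasing on $(0,1]$. Its limit as $\lambda\downarrow0$ is $-\E F$, so that by \eqref{eq:mean}
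\begin{equation}\label{eq:laplace}
\E\,\ee^{-F_\Lambda}\le\exp\Bigl(-\frac{a_0|S|}{1+L'}\Bigr).
\end{equation}

As $\Lambda\uparrow V$, the capacity $\Capa_\Lambda(\xi)$ decreases to a limit that is at most $d|S\cap I(\xi)|$. To see this, take $u$ to be the indicator of the union of $S$ with the finite clusters of $\xi$ that meet $S$. Hence $\lim_\Lambda F_\Lambda\le dX_S$, and \eqref{eq:laplace} holds with $dX_S$ in place of $F_\Lambda$. Taking $a=a_0/(2d(1+L'))$, Markov's inequality gives
\[
\P(X_S\le a|S|)\le\ee^{da|S|}\,\ee^{-2da|S|}\le\ee^{-a|S|}.\qedhere
\]
\end{proof}

\subsection{Bounding the number of close approaches}

\begin{proof}[Proof of Proposition \ref{prop:repulsion}]
Colour $V$ greedily with $b_{2r}$ colours so that distinct vertices of the same colour are at distance greater than $2r$. Fix a colour and condition on $\omega^-=\omega\setminus M_{r,\delta}$. For each vertex $v\in B_r(I)\setminus I$ of this colour, choose a geodesic $\gamma_v$ from $v$ to $I$. These geodesics are vertex-disjoint.

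Reveal $\omega$ outside the geodesics. Then, for as long as possible, choose an unexamined geodesic having a vertex that is joined to $o$ by edges already known to be open, and examine all its edges. By Lemma \ref{lem:sprinkle}, at each step the chosen geodesic is entirely open with conditional probability at least $\sigma(r,\delta)$, and if this happens then $K$ is infinite. If $K$ is finite then the procedure stops, having examined every geodesic that meets $K$. The probability that $K$ is finite and meets at least $t/b_{2r}$ of the geodesics is therefore at most $\exp(-\sigma(r,\delta)t/b_{2r})$.

If $K$ is finite then it is disjoint from $I$. If in addition $|K\cap B_r(I)|\ge t$, then $K$ meets at least $t/b_{2r}$ geodesics of some one colour. A union bound over the colours completes the proof.
\end{proof}

\section{Proofs of corollaries}\label{sec:cor}

\subsection{Examples}

We use the following facts about Lorentzian polynomials, which are the same as homogeneous strongly log-concave polynomials \cite{BH}; see also \cite{ALOV}. Call a probability measure $\mu$ on the subsets of a finite set $E_0$ of size $N$ \textbf{Lorentzian} if the polynomial
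\[
\sum_{A\subseteq E_0}\mu(A)\,y^{N-|A|}\prod_{e\in A}x_e
\]
is Lorentzian.
\begin{itemize}
\item[(a)] Random-cluster measures on finite graphs with $0<q\le1$ are Lorentzian \cite{BH}. So are determinantal measures with Hermitian kernels, including product measures, since for them the polynomial above is stable \cite{BBL}.
\item[(b)] Polarization preserves the Lorentzian property \cite{BH}. Thus, if a sample $A$ of a Lorentzian measure is extended to an $N$-element set $X$ by adding $N-|A|$ uniformly chosen elements of an auxiliary $N$-element set, then the law of $X$ is strongly log-concave.
\item[(c)] Let $X$ be a random $N$-element set with a strongly log-concave law. Let $X^-$ be obtained by deleting a uniform element, and let $X'$ be a conditionally independent copy of $X$ given $X^-$. Cryan, Guo, and Mousa \cite[Theorem 1]{CGM} proved that for every $f$,
\[
\Ent\bigl(\ee^{f(X)}\bigr)\le\frac N2\,\E\Bigl[\bigl(\ee^{f(X)}-\ee^{f(X')}\bigr)\bigl(f(X)-f(X')\bigr)\Bigr].
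\]
\end{itemize}
Combining (b) and (c) is a standard device in the study of sampling algorithms, and stronger inequalities for the random-cluster Glauber dynamics are proven in \cite{CCCYZ}. We need only the following.

\begin{lemma}\label{lem:lorentz}
Every Lorentzian measure satisfies $\mathrm{LS}(8)$.
\end{lemma}

\begin{proof}
Let $|\nabla_ef|\le1$ for every $e$, and extend $f$ by ignoring the auxiliary elements. Both $f(X)$ and $f(X')$ are within $1$ of $f(X^-)$, so (c) gives
\[
\Ent(\ee^f)\le N\,\E\Bigl[\ee^{f(X^-)+1}\Var\bigl(f(X)\mid X^-\bigr)\Bigr]\le N\,\E\Bigl[\ee^{f(X)+2}\bigl(f(X)-f(X^-)\bigr)^2\Bigr].
\]
Averaging over the deleted element bounds the right hand side by $\ee^2\,\E[\ee^f\sum_e(\nabla_ef)^2]$.
\end{proof}

\begin{lemma}\label{lem:noise}
If $\omega$ satisfies $\mathrm{LS}(L)$ and $\zeta$ is an independent Bernoulli percolation, then $\omega\triangle\zeta$ and $\omega\cap\zeta$ satisfy $\mathrm{LS}(L+8)$.
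\end{lemma}

\begin{proof}
By subadditivity of entropy, $\Ent(\ee^f)\le\E\Ent(\ee^f\mid\zeta)+\E\Ent(\ee^f\mid\omega)$. Changing the state of $e$ in $\omega$ or in $\zeta$ changes the value of $f$ by either $0$ or $\pm\nabla_ef$. Apply $\mathrm{LS}(L)$ to the first term and Lemma \ref{lem:lorentz} to the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For the first item, the conditional probability that an edge of a finite graph is open given the others is either $p$ or $p/(p+q(1-p))$, and Lemma \ref{lem:lorentz} applies. Both tolerances and \eqref{eq:LS} can be expressed as inequalities between expectations of functions of finitely many edges, so they pass to weak limits.

For the second item, the finite-dimensional marginals are determinantal, so that $\mathrm{LS}(8)$ holds. Let the kernel $Q$ have spectrum in $[\eps,1-\eps]$. The process is obtained from the determinantal process with kernel $Q/(1-\eps)$ by deleting each edge independently with probability $\eps$, so it is $\eps$-deletion-tolerant. The same applies to its complement, which has kernel $\mathrm{Id}-Q$; see \cite{Lyons}.

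For the third item, the tolerances are clear. Let $\Sigma$ be the norm of the covariance operator, and let $p$ be $\ell$-Lipschitz in each variable. Let $f$ be as in \eqref{eq:LS} and put $g(\varphi)=\E[\ee^f\mid\varphi]$, so that
\[
\Ent(\ee^f)=\E\Ent(\ee^f\mid\varphi)+\Ent(g).
\]
Lemma \ref{lem:lorentz} applies to the first term. The Gaussian log-Sobolev inequality bounds the second by $\frac\Sigma2\E[g^{-1}\sum_x(\partial_xg)^2]$. Since $|\nabla_e\ee^f|\le3\ee^f|\nabla_ef|$, the Cauchy--Schwarz inequality gives
\[
(\partial_xg)^2\le\Bigl(3\ell\sum_{e\ni x}\E\bigl[\ee^f|\nabla_ef|\bigm|\varphi\bigr]\Bigr)^2\le9d\ell^2g\sum_{e\ni x}\E\bigl[\ee^f(\nabla_ef)^2\bigm|\varphi\bigr].
\]
Thus $\mathrm{LS}(8+9d\ell^2\Sigma)$ holds.

For the fourth item, the tolerances are again clear and Lemma \ref{lem:noise} applies.
\end{proof}

\subsection{Continuity and analyticity}

\begin{proof}[Proof of Corollary \ref{cor:continuity}]
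The event $\{|K|\ge n\}$ is determined by the ball of radius $n$, so that $\P(|K(\omega_k)|\ge n)\to\P(|K(\omega)|\ge n)$ for each $n$. By Theorem \ref{thm:power}, these probabilities differ from $\theta(\omega_k)$ and $\theta(\omega)$ by at most $3(1+h)n^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
We have $\theta(\omega_p)=0$ for $p\le1/d$, and $\omega_p$ is $(\eps/d)$-insertion-tolerant for $p\ge1/d$. If $1/d\le p<p'$, then $\omega_p$ is obtained from $\omega_{p'}$ by deleting edges independently with probability at most $d(p'-p)$. Hence $\P(|K(\omega_p)|\ge n)\ge\theta(\omega_{p'})-dn(p'-p)$, and Theorem \ref{thm:power} gives
\[
0\le\theta(\omega_{p'})-\theta(\omega_p)\le dn(p'-p)+Cn^{-c}.
\]
Taking $n=\lceil(p'-p)^{-1/2}\rceil$ proves H\"older continuity.

For analyticity we use the argument of Kesten \cite{Kesten}. Conditioning on $\omega$ shows that $P_n(p)=\P(|K(\omega_p)|=n)$ is a linear combination, with non-negative coefficients, of the polynomials $p^i(1-p)^j$ with $i+j\le dn$. For $p\in(0,1)$ and complex $z$ we therefore have
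\[
|P_n(z)|\le\Bigl(1+\frac{|z-p|}{\min\{p,1-p\}}\Bigr)^{dn}P_n(p).
\]
If $\theta(\omega_p)>0$, then $P_n(p)$ decays exponentially by Lemma \ref{lem:noise} and Theorem \ref{thm:main}. The series $\sum_nP_n(z)$ then converges uniformly on a complex neighbourhood of $p$, and it equals $1-\theta(\omega_z)$ for real $z$ in that neighbourhood.
\end{proof}

\subsection{Anchored expansion}

\begin{proof}[Proof of Corollary \ref{cor:anchored}]
We follow the counting argument of Pete \cite[Appendix]{CPP}. We may assume that $\theta>0$. Let $0<\tau\le1$, and let $\mathscr E_n$ be the event that some $\omega$-connected set $W\ni o$ of size $n$ has at most $\tau n$ open edges in $\partial_EW$. For fixed $W$ and $A\subseteq\partial_EW$, deletion tolerance gives
\[
\P\bigl(W\text{ is $\omega$-connected and }\omega\cap\partial_EW\subseteq A\bigr)\le\eps^{-|A|}\,\P(K=W).
\]
Summing over $W$ and $A$ yields
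\[
\P(\mathscr E_n)\le\P(|K|=n)\sum_{j\le\tau n}\binom{dn}j\eps^{-j}\le\Bigl(\frac{\ee d}{\eps\tau}\Bigr)^{\tau n}\P(|K|=n).
\]
By Theorem \ref{thm:main}, there is a polynomial $\tau$ for which this is summable in $n$. The Borel--Cantelli lemma shows that if $K$ is infinite then its anchored Cheeger constant is almost surely at least $\tau/d$. By invariance, the same holds for the cluster of every vertex.
\end{proof}

\section{Closing remarks and open problems}\label{sec:closing}

\subsection{The role of the hypotheses}

Theorem \ref{thm:power} is optimal up to the value of the exponent. To see this, start with Bernoulli percolation of parameter $1/(2d)$. Independently for each $x\in V$ and $k\ge1$, with probability $2^{-k-2}b_k^{-2}$ open every edge inside $B_k(x)$. The size of the cluster of $o$ is dominated by that of a branching process of mean at most $3/4$, so the cluster is finite. On the other hand $\P(|K|\ge b_k)\ge2^{-k-2}b_k^{-2}$, which is at least a fixed negative power of $b_k$ by \eqref{eq:expansion}. Taking a mixture of this law with supercritical Bernoulli percolation shows that \eqref{eq:LS} cannot simply be omitted from Theorem \ref{thm:main}. Nonamenability cannot be omitted either, since on amenable transitive graphs exponential decay fails for Bernoulli percolation with $p_c<p<1$ \cite{HH}.

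\subsection{Other graphs}

Unimodularity enters through the mass-transport principle, which we use to prove Theorem \ref{thm:power} and the capacity estimate \eqref{eq:mean}. The passage from \eqref{eq:mean} to exponential decay uses no invariance.

\begin{question}
Does Theorem \ref{thm:main} hold on nonunimodular transitive graphs?
\end{question}

On amenable graphs our union bound over shapes is not available, but the statement has a natural analogue. Let $\Phi(n)$ be the least size of the edge boundary of a finite set with at least $n$ vertices.

\begin{question}
Let $\omega$ be an $\eps$-insertion-tolerant invariant percolation satisfying $\mathrm{LS}(L)$ on an amenable transitive graph, and suppose that $\theta(\omega_p)>0$ for some $p<1$. Is $\P(n\le|K|<\infty)\le\ee^{-c\Phi(n)}$, as it is for Bernoulli percolation \cite{DERST}?
\end{question}

\subsection{Critical exponents}

The estimates of \cite{Hslight} suggest what the best exponents in Theorem \ref{thm:main} might be.

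\begin{question}
Under the hypotheses of Theorem \ref{thm:main}, is $\P(n\le|K|<\infty)\le Cn^{-1/2}\exp(-c\,\theta^2n)$? Must there be infinitely many infinite clusters when $\theta$ is positive and sufficiently small?
\end{question}

\end{document}
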